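\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}

\title{Paracanonical curves of odd genus and maximal gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on every smooth curve $C$ of genus $2n+1$ and maximal gonality, the bundle $K_C\otimes\tau$ has a natural resolution for every $\tau\in\Pic^0(C)$ outside the difference divisor $C_n-C_n$. The result holds in characteristic $0$ or greater than $n$, and yields the Prym--Green Conjecture in odd genus in these characteristics. Over $\mathbb C$, the exceptional $\tau$ form a set of codimension at least two.
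\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq 5$ over an algebraically closed field $\kk$, and let $\tau\in\Pic^0(C)$ be non-trivial. The \emph{paracanonical} bundle $L=K_C\otimes\tau$ has $g-1$ sections. We write $K_{p,q}(C,L)$ for the Koszul cohomology groups of $\bigoplus_{q\geq 0}H^0(C,L^{\otimes q})$ over $\Sym H^0(C,L)$, and $b_{p,q}=b_{p,q}(C,L)$ for their dimensions. The minimal resolution is called \emph{natural} when each diagonal of the Betti table has at most one non-zero entry.

The \emph{Prym--Green Conjecture} \cite{FL}, \cite{CEFS} asserts naturality at a general point of the moduli space $\cR_{g,\ell}$ of pairs $[C,\tau]$ with $\tau$ of order $\ell$. In genus $g=2n+1$ it comes down to
\begin{equation}\label{pg}
K_{n-1,1}(C,K_C\otimes\tau)=0\quad\text{and}\quad K_{n-3,2}(C,K_C\otimes\tau)=0.
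\end{equation}
Over $\mathbb C$, Farkas and Kemeny established (\ref{pg}) first for $\ell=2$ in \cite{FK1}, then for large $\ell$ in \cite{FK2}, and finally for all $\ell$ in \cite{FK3}. They specialize to curves on $K3$ surfaces or on an elliptic ruled surface and conclude by semicontinuity. Their theorem therefore concerns an unspecified open subset of $\cR_{g,\ell}$.

For canonical curves of odd genus more is known: by Hirschowitz--Ramanan \cite{HR} and Voisin \cite{V2}, \emph{every} curve of maximal gonality has the generic Betti table. Our main result is a paracanonical statement of the same kind. We denote by $C_j$ the $j$-th symmetric product, and by $C_j-C_j\subseteq\Pic^0(C)$ the set of differences of two effective divisors of degree $j$.

\begin{thm}\label{main}
Let $g=2n+1\geq 5$ and assume that the characteristic of $\kk$ is $0$ or greater than $n$. Let $C$ be any smooth curve of genus $g$ and maximal gonality $n+2$. Then $K_C\otimes\tau$ has a natural resolution for every $\tau\in\Pic^0(C)\setminus(C_n-C_n)$.
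\end{thm}

Apart from $b_{0,0}=1$, the non-zero Betti numbers of all these paracanonical curves are thus
\begin{align*}
b_{p,1}&=\frac{p(2n-2p-3)}{2n-1}\binom{2n}{p+1} &&(1\leq p\leq n-2),\\
b_{p,2}&=\frac{(p+1)(2p-2n+5)}{2n-1}\binom{2n}{p+2} &&(n-2\leq p\leq 2n-2).
\end{align*}
The bundle $\tau$ need not be torsion. On $\cR_{g,\ell}$, the theorem confines the failure of naturality to two explicit loci, given by $\gon(C)\leq n+1$ and by $\tau\in C_n-C_n$. Neither fills up the moduli space. We thereby recover the main theorem of \cite{FK3}, without using surfaces or Green's Conjecture, and extend it to positive characteristic.

\begin{thm}\label{charp}
The Prym--Green Conjecture holds in every odd genus $g\geq 5$, over every algebraically closed field of characteristic $0$ or at least $\frac{g+1}{2}$, for every level $\ell\geq 2$ invertible in the field.
\end{thm}

For Green's Conjecture, a result with a comparable bound on the characteristic was proved in \cite{AFPRW}. Theorem \ref{main} also gives information on the torsion points of a fixed curve. If a complex curve of odd genus and maximal gonality has simple Jacobian, then $C_n-C_n$ contains only finitely many torsion points by \cite{Ra}. Hence all but finitely many torsion bundles on that curve, of all orders together, have a natural paracanonical resolution.

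\vskip 4pt

Some restriction on $\tau$ is unavoidable, see Remark \ref{sharp}. We show however that most points of the divisor $C_n-C_n$ are not exceptional either.

\begin{thm}\label{codim}
Let $C$ be a smooth complex curve of genus $2n+1\geq 5$ and gonality at least $n+1$. Let $\tau\in\Pic^0(C)\setminus(C_{n-1}-C_{n-1})$ have only finitely many expressions as a difference of effective divisors of degree $n$. Then
$$b_{n-1,1}(C,K_C\otimes\tau)+b_{n-1,1}(C,K_C\otimes\tau^{\vee})\leq\mult_{\tau}(C_n-C_n).$$
If $C$ has maximal gonality, the resolution of $K_C\otimes\tau$ is natural for all $\tau$ outside a closed subset of codimension at least two in $\Pic^0(C)$.
\end{thm}

The principal new point is the control of the first group in (\ref{pg}). The second group lies in the range of the Green--Lazarsfeld Secant Conjecture \cite{GL}; see \cite{Ag} and \cite{Fa} for work on that conjecture. For complex curves of maximal gonality, its vanishing was known under the hypothesis $\tau+C_2\nsubseteq C_{n+1}-C_{n-1}$, by \cite{FK1} Theorem 1.7 and \cite{FK3} Section 2.

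We do not settle the Prym--Green Conjecture in even genus. At level $2$ it fails for $g=8$ by \cite{CFVV} and for $g=16$ by \cite{Tr}, and it holds for the other even genera up to $30$ by \cite{CEFS} and \cite{PW}. For arbitrary even genus it remains open, even for a general $\tau\in\Pic^0(C)$.

\vskip 4pt

Our proofs take place on symmetric products, in the tradition of Voisin \cite{V1}, Ein--Lazarsfeld \cite{EL} and Agostini \cite{Ag}. The specific tool is due to Truong \cite{Tr} Section 2, who introduced it in even genus and characteristic $0$ to show that the Prym--Green determinant is invariant under $\tau\mapsto\tau^{\vee}$. Write $g-1=a+b$. One computes the cohomology of a line bundle on $C_j\times C_b$ through both projections. On $C_j$ one finds Koszul cohomology, as long as $\tau\notin C_j-C_j$. On $C_b$ one finds exterior powers of the conormal bundle of the Abel--Jacobi embedding, as long as $\gon(C)>b$. Lemmas \ref{triangle} and \ref{koszul} below are Truong's two computations, reproved in the generality we need.

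In even genus this comparison produces a duality. Our observation is that in odd genus, for $(a,b)=(n,n)$ and $(a,b)=(n-1,n+1)$, it bounds the groups (\ref{pg}) by cohomology groups that vanish for reasons of dimension. This is explained in Section \ref{sec1}. In Section \ref{sec2} we let $\tau$ move along an arc crossing $C_n-C_n$, and measure the error in the comparison with an Eagon--Northcott complex. Theorem \ref{charp} is deduced in Section \ref{sec3}.

\section{Symmetric products and paracanonical syzygies}\label{sec1}

Throughout, $C$ has genus $g=2n+1\geq 5$, and the characteristic is $0$ or greater than $n$. In particular it is not $2$.

\subsection{Determinants of tautological bundles.}
Let $\cD_d\subseteq C\times C_d$ be the universal divisor. For a line bundle $B$ on $C$, let $B^{[d]}$ be the vector bundle on $C_d$ with fibres $H^0(B|_D)$, and set $N_{d,B}:=\det B^{[d]}$. We use the following standard facts, see for instance \cite{Tr} Section 2.3. First,
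\begin{equation}\label{canonical}
N_{d,K_C}\cong\omega_{C_d},\qquad N_{d,K_C\otimes\tau}\otimes N_{d,K_C\otimes\tau^{\vee}}\cong\omega_{C_d}^{\otimes 2}.
\end{equation}
Second, if $\rho:C^d\to C_d$ is the quotient map, then $N_{d,B}$ is the sheaf of anti-invariant sections of $\rho_*B^{\boxtimes d}$. This requires only that the characteristic be different from $2$, for then an anti-invariant function is the Vandermonde determinant times an invariant one.

The construction applies to families of line bundles. For the family $B(-\cD_e)$ parametrized by $C_e$, it gives the line bundle $N_{d,B}(-I)$ on $C_d\times C_e$. Here $I$ is the incidence divisor, whose pull-back to $C^d\times C^e$ is $\sum_{i,j}\{x_i=y_j\}$.

If $P$ is a perfect complex and $d\leq n$, we denote by $\ext^dP$ the summand of $P^{\otimes d}$ on which the symmetric group acts by the sign character. For a two-term complex $P=[P^0\to P^1]$, its term of degree $i$ is $\ext^{d-i}P^0\otimes\Sym^iP^1$.

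\begin{lem}\label{kunneth}
Let $\mathcal B$ be a line bundle on $C\times T$, and let $\pi:C\times T\to T$ and $\pi_d:C_d\times T\to T$ be the projections.
\begin{enumerate}
\item If $d\leq n$, then $\mathrm R\pi_{d*}N_{d,\mathcal B}\cong\ext^d\,\mathrm R\pi_*\mathcal B$.
\item If $\mathcal B$ is non-special on every fibre, then $\mathrm R\pi_{d*}N_{d,\mathcal B}\cong\ext^d\pi_*\mathcal B$ for all $d$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $d!$ is invertible and we take the sign summand of the K\"unneth formula.

For (2), by base change it suffices to treat a single non-special bundle $B$. The determinant map $\ext^dH^0(B)\to H^0(N_{d,B})$ is an isomorphism, since its target is the space of antisymmetric tensors in $H^0(B)^{\otimes d}$. We prove the vanishing of higher cohomology by induction on $d$. Fix $x\in C$. Restriction to the ample divisor $x+C_{d-1}$ gives
$$0\longrightarrow N_{d,B}\longrightarrow N_{d,B(x)}\longrightarrow N_{d-1,B}\longrightarrow 0.$$
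On sections, the last map is the contraction $\ext^dH^0(B(x))\to\ext^{d-1}H^0(B)$ with evaluation at $x$. It is surjective, because $x$ is not a base point of $B(x)$. Together with the inductive hypothesis, this shows that $H^i(N_{d,B})$ injects into $H^i(N_{d,B(x)})$ for $i\geq 1$. Repeating the argument, it injects into $H^i(N_{d,B(mx)})$, which is zero for $m\gg 0$.
\end{proof}

\subsection{The two projections.}
Fix $a$ with $2\leq a\leq n$ and set $b:=2n-a$. For a non-trivial $\tau\in\Pic^0(C)$, put $L:=K_C\otimes\tau$ and $V:=H^0(C,L)$, so that $\dim V=a+b$. For $0\leq j\leq a$ we consider the complex
$$X_j(\tau):=\RG\bigl(C_j\times C_b,\ (N_{j,K_C}\boxtimes N_{b,L})(-I)\bigr).$$
A star will denote the derived dual of a complex.

Assume that $\gon(C)>b$. Every $D\in C_b$ then imposes independent conditions on $|K_C|$, so there is an exact sequence of vector bundles
$$0\longrightarrow F\longrightarrow H^0(K_C)\otimes\OO_{C_b}\longrightarrow K_C^{[b]}\longrightarrow 0.$$
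The bundle $F$ is the conormal bundle of $C_b$ in the Jacobian. It has rank $a+1$ and determinant $\omega_{C_b}^{\vee}$. We set
$$Y_j(\tau):=\RG\bigl(C_b,\ext^jF\otimes N_{b,L}\bigr).$$
Since $\ext^aF^{\vee}\cong F\otimes\omega_{C_b}$, Serre duality and (\ref{canonical}) give
\begin{equation}\label{serre}
Y_a(\tau)^*\cong Y_1(\tau^{\vee})[b].
\end{equation}

\begin{lem}[cf.\ \cite{Tr} Lemma 2.3]\label{triangle}
Assume $\gon(C)>b$. For $1\leq j\leq a$ there is an exact triangle
$$Y_j(\tau)\longrightarrow X_j(\tau)\longrightarrow X_{j-1}(\tau)[-1]\longrightarrow Y_j(\tau)[1].$$
\end{lem}

\begin{proof}
Let $\pi:C\times C_b\to C_b$ be the projection and $P:=\mathrm R\pi_*K_C(-\cD_b)$. By Lemma \ref{kunneth} (1),
$$X_j(\tau)\cong\RG\bigl(C_b,\ext^jP\otimes N_{b,L}\bigr).$$
We have $\cH^0(P)=F$ and $\cH^1(P)=H^1(K_C)\otimes\OO_{C_b}=\OO_{C_b}\cdot e$, where $e$ generates $H^1(K_C)$. Both sheaves are locally free, hence
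$$\cH^i\bigl(\ext^jP\bigr)=\ext^{j-i}F\cdot e^i\qquad\text{for }0\leq i\leq j,$$
and the other cohomology sheaves are zero. Let $t:P\to\OO_{C_b}[-1]$ be the truncation map, and form the composite
$$\ext^jP\longrightarrow P^{\otimes j}\xrightarrow{\ 1\otimes t\ }P^{\otimes(j-1)}[-1]\longrightarrow\bigl(\ext^{j-1}P\bigr)[-1].$$
On $\cH^i$ it sends $f\cdot e^i$ to $\pm\frac{i}{j}\,f\cdot e^{i-1}$. As $j\leq n$, this is an isomorphism for $1\leq i\leq j$. We obtain an exact triangle $\ext^jF\to\ext^jP\to(\ext^{j-1}P)[-1]$ on $C_b$. It remains to tensor with $N_{b,L}$ and take cohomology.
\end{proof}

Omitting $\tau$ from the notation, the associated long exact sequence reads
\begin{equation}\label{les}
\cdots\to H^i(Y_j)\to H^i(X_j)\to H^{i-1}(X_{j-1})\to H^{i+1}(Y_j)\to H^{i+1}(X_j)\to\cdots
\end{equation}

We turn to the projection onto $C_j$. The varieties $C_j-C_j$ increase with $j$ and are stable under $\tau\mapsto\tau^{\vee}$. If $\tau\notin C_j-C_j$, then $H^1(L(-D))=H^0(\tau^{\vee}(D))^{\vee}=0$ for all $D\in C_j$, and there is an exact sequence of vector bundles
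$$0\longrightarrow M_j\longrightarrow V\otimes\OO_{C_j}\longrightarrow L^{[j]}\longrightarrow 0.$$
For $j=1$ this is the usual kernel bundle $M_L$. When $\tau\notin C_1-C_1$, we set
$$A(\tau):=\RG\bigl(C,\ext^{a-1}M_L\otimes L\bigr).$$
Since $H^1(C,L)=0$, the description of Koszul cohomology by kernel bundles (\cite{AN} Section 2.1) gives
\begin{equation}\label{betti}
\dim H^0(A(\tau))=\binom{2n}{a}+b_{a-1,1}(C,L),\qquad H^1(A(\tau))\cong K_{a-2,2}(C,L).
\end{equation}
The binomial coefficient accounts for the subspace $\ext^aV\subseteq H^0(A(\tau))$.

\begin{lem}[cf.\ \cite{Tr} Section 2.4]\label{koszul}
Let $0\leq j\leq a$ and $\tau\notin C_j-C_j$. Then $H^i(X_j(\tau))=0$ for $i>j$. Moreover:
\begin{enumerate}
\item if $j\in\{0,a\}$, then $X_j(\tau)^*\cong\ext^aV[j]$;
\item if $j\in\{1,a-1\}$, then $X_j(\tau)^*\cong A(\tau)[j]$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{kunneth} (2), applied to the family $L(-\cD_j)$, gives
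$$X_j(\tau)\cong\RG\bigl(C_j,\omega_{C_j}\otimes\ext^bM_j\bigr),$$
which implies the first assertion. The bundle $M_j$ has rank $b+(a-j)$ and determinant $N_{j,L}^{\vee}$. By Serre duality,
$$X_j(\tau)^*\cong\RG\bigl(C_j,\ext^{a-j}M_j\otimes N_{j,L}\bigr)[j].$$
This settles the cases $j=0$ and $j=1$, and by Lemma \ref{kunneth} (2) also the case $j=a$. For $j=a-1$, consider the line bundle $(L\boxtimes N_{a-1,L})(-I)$ on $C\times C_{a-1}$. Its derived direct image on $C_{a-1}$ is $M_{a-1}\otimes N_{a-1,L}$. Its derived direct image on $C$ is $\ext^{a-1}M_L\otimes L$, again by Lemma \ref{kunneth} (2). These two bundles therefore have the same cohomology.
\end{proof}

\subsection{The two vanishing statements.}
We begin with the linear syzygies.

\begin{prop}\label{first}
If $\gon(C)\geq n+1$ and $\tau\notin C_n-C_n$, then $K_{n-1,1}(C,K_C\otimes\tau)=0$.
\end{prop}

\begin{proof}
Take $a=b=n$. The sequence (\ref{les}) contains
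$$H^n(X_n(\tau))\longrightarrow H^{n-1}(X_{n-1}(\tau))\longrightarrow H^{n+1}(Y_n(\tau)).$$
The last group is zero, because $Y_n(\tau)$ is the cohomology of a sheaf on the $n$-dimensional variety $C_n$. By Lemma \ref{koszul} and (\ref{betti}), the first group has dimension $\binom{2n}{n}$ and the second has dimension $\binom{2n}{n}+b_{n-1,1}$. Hence $b_{n-1,1}=0$.
\end{proof}

\begin{prop}\label{second}
If $\gon(C)=n+2$ and $\tau\notin C_{n-1}-C_{n-1}$, then $K_{n-3,2}(C,K_C\otimes\tau)=0$.
\end{prop}

\begin{proof}
There is nothing to prove for $n=2$. For $n\geq 3$ take $a=n-1$ and $b=n+1$. The sequence (\ref{les}) for $\tau^{\vee}$ contains
$$H^{n-1}(X_{n-2}(\tau^{\vee}))\longrightarrow H^{n+1}(Y_{n-1}(\tau^{\vee}))\longrightarrow H^{n+1}(X_{n-1}(\tau^{\vee})).$$
The outer groups vanish by Lemma \ref{koszul}, hence so does the middle one. By (\ref{serre}), this means that $H^0(Y_1(\tau))=0$. Since $H^{-1}(X_0(\tau))=0$, the sequence (\ref{les}) for $j=1$ now gives $H^0(X_1(\tau))=0$. By Lemma \ref{koszul} (2) and (\ref{betti}), this group is dual to $K_{n-3,2}(C,L)$.
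\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bundle $L$ is non-special and globally generated. Its section ring is therefore a Cohen--Macaulay $\Sym V$-module whose Betti table, apart from $b_{0,0}=1$, lies in the rows $q=1$ and $q=2$. Propositions \ref{first} and \ref{second} give (\ref{pg}). By minimality of the resolution, $b_{n-1,1}=0$ forces $b_{p,1}=0$ for $p\geq n-1$. By minimality of the dual resolution, $b_{n-3,2}=0$ forces $b_{p,2}=0$ for $p\leq n-3$. Thus $b_{p+1,1}\cdot b_{p,2}=0$ for every $p$.
\end{proof}

\begin{rem}\label{sharp}
Suppose that $B$ is a line bundle with $h^0(B)\geq 2$ and $h^0(L\otimes B^{\vee})\geq n$. Then $K_{n-1,1}(C,L)\neq 0$, by the Green--Lazarsfeld non-vanishing theorem (\cite{Gr}, Appendix). By Riemann--Roch, any pencil of degree at most $n$ has this property. The bound on the gonality in Proposition \ref{first} is therefore necessary as well as sufficient.

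Next, let $B$ and $B'$ be distinct points of $W^1_{n+2}(C)$, a variety of positive dimension, and take $\tau=B\otimes B'^{\vee}$. Then $h^0(L\otimes B^{\vee})=h^0(K_C\otimes B'^{\vee})\geq n$. So every curve of genus $2n+1$ carries paracanonical bundles with $K_{n-1,1}\neq 0$. We do not know whether, on a curve of maximal gonality, these are the only ones.
\end{rem}

\section{Syzygies along the difference divisor}\label{sec2}

In this section $\kk=\mathbb C$, we assume $\gon(C)\geq n+1$, and we take $a=b=n$. We write $\Sigma:=C_n-C_n$ and denote by $\delta:C_n\times C_n\to\Pic^0(C)$ the difference map. The following fact is classical.

\begin{lem}\label{birational}
The map $\delta$ is birational onto $\Sigma$, which is thus an irreducible divisor.
\end{lem}

\begin{proof}
Let $D,D'\in C_n$ be disjoint, and suppose $\delta(D,D')=\delta(E,E')$ for a different pair $(E,E')$. Then $D+E'$ and $D'+E$ are distinct linearly equivalent divisors of degree $g-1$. As $C$ is not hyperelliptic, Martens' Theorem (\cite{ACGH} Chapter IV) gives $\dim W^r_{g-1}(C)\leq g-2-2r$ for $r\geq 1$. Such pairs of equivalent divisors therefore depend on at most $g-2$ parameters, and each arises from finitely many $(D,D')$. Since $C_n\times C_n$ has dimension $g-1$, the map $\delta$ is generically injective.
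\end{proof}

Fix $\tau_0\in\Sigma\setminus(C_{n-1}-C_{n-1})$ with $\delta^{-1}(\tau_0)$ finite, and put $\mu:=\mult_{\tau_0}\Sigma$. Let $S=\operatorname{Spec}R$ be the germ at $\tau_0$ of a smooth curve in $\Pic^0(C)$ with general tangent direction. Thus $R$ is a discrete valuation ring and $(S\cdot\Sigma)_{\tau_0}=\mu$.

From now on $\tau$ is the restriction of a Poincar\'e bundle to $C\times S$, and $L=K_C\otimes\tau$. Then $V=H^0(C\times S,L)$ is a free $R$-module of rank $2n$. The definitions of Section \ref{sec1} give perfect complexes of $R$-modules $X_j(\tau)$, $Y_j(\tau)$ and $A(\tau)$, and a star now denotes $\mathrm{RHom}_R(-,R)$. The proofs of (\ref{serre}), of Lemma \ref{triangle}, and of Lemma \ref{koszul} for $j\leq n-1$ apply over $R$, with relative Serre duality in place of Serre duality. Only the description of $X_n(\tau)$ has to be changed.

\begin{lem}\label{EN}
We have $X_n(\tau)^*\cong G[n]$, where $H^0(G)\cong\ext^nV$ and $H^1(G)$ has length $\mu$.
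\end{lem}

\begin{proof}
Let $Z\subseteq C_n\times S$ be the subscheme defined by the maximal minors of the evaluation map $V\otimes\OO\to L^{[n]}$, a map between bundles of ranks $2n$ and $n$. This two-term complex computes the cohomology of the bundles $L(-D)$. By Serre duality, $Z$ is therefore the inverse image of the Brill--Noether scheme $W^0_n(C)$ under $(D,s)\mapsto\tau_s^{\vee}(D)$. Since $\gon(C)>n$, the Abel--Jacobi map identifies $W^0_n(C)$ with $C_n$, so $Z\cong\delta^{-1}(S)$.

In particular $Z$ is finite, and it is a local complete intersection in the smooth variety $C_n\times C_n$. Its length is thus an intersection number, which equals $(S\cdot\Sigma)_{\tau_0}=\mu$ by Lemma \ref{birational} and the projection formula.

By Lemma \ref{kunneth} (1), we have $X_n(\tau)\cong\RG(C_n\times S,\omega_{C_n}\otimes E^{\bullet})$, where
$$E^{\bullet}=\ext^n\bigl[V\otimes\OO\to L^{[n]}\bigr],\qquad E^i=\ext^{n-i}V\otimes\Sym^iL^{[n]}.$$
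After trivializing $\det V$, the dual complex has the term $\ext^{n+i}V\otimes(\Sym^iL^{[n]})^{\vee}$ in degree $-i$. It is the Eagon--Northcott complex of the evaluation map, without its last term $N_{n,L}$. As $Z$ has the expected codimension $n+1$, this complex resolves the image $\cI_Z\otimes N_{n,L}$ of $\ext^nV\otimes\OO\to N_{n,L}$, see \cite{Ei} Theorem A2.10. Relative duality gives $X_n(\tau)^*\cong G[n]$, with
$$G:=\RG(C_n\times S,\cI_Z\otimes N_{n,L}).$$
By Lemma \ref{kunneth} (2), the bundle $N_{n,L}$ has no higher cohomology and its module of sections is $\ext^nV$. All these sections vanish on $Z$. Hence $H^0(G)=\ext^nV$ and $H^1(G)\cong H^0(N_{n,L}|_Z)$.
\end{proof}

Let $T$ and $T'$ be the torsion submodules of $H^1(A(\tau))$ and $H^1(A(\tau^{\vee}))$ respectively.

\begin{prop}\label{lengths}
The modules $H^0(A(\tau))$ and $H^0(A(\tau^{\vee}))$ are free of rank $\binom{2n}{n}$, and
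$$\length T+\length T'\leq\mu.$$
\end{prop}

\begin{proof}
Write $Y:=Y_1(\tau^{\vee})$. We dualize the triangle of Lemma \ref{triangle} for $j=n$ and shift by $-n$. By (\ref{serre}) and Lemmas \ref{koszul} and \ref{EN}, the result is an exact triangle $A(\tau)\to G\to Y$. It yields the exact sequence
\begin{multline*}
0\longrightarrow H^0(A(\tau))\longrightarrow H^0(G)\longrightarrow H^0(Y)\\
\longrightarrow H^1(A(\tau))\longrightarrow H^1(G)\longrightarrow H^1(Y)\longrightarrow 0.
\end{multline*}
The module $H^0(A(\tau))$ contains $\ext^nV$ and injects into $H^0(G)\cong\ext^nV$. It is therefore free of rank $\binom{2n}{n}$. The same holds for $\tau^{\vee}$, because our hypotheses are invariant under inversion.

The cokernel of the first map is thus a torsion module. It embeds in $H^0(Y)$, which is torsion free, being the module of sections of a vector bundle on $C_n\times S$. So this cokernel is zero, and the kernel of $H^1(A(\tau))\to H^1(G)$ is the torsion free module $H^0(Y)$. Consequently $T$ injects into the kernel of $H^1(G)\to H^1(Y)$, and
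$$\length T+\length H^1(Y)\leq\mu.$$

Finally, (\ref{les}) for $j=1$ gives the exact sequence
$$0\longrightarrow H^1(Y)\longrightarrow H^1(X_1(\tau^{\vee}))\longrightarrow H^0(X_0(\tau^{\vee})).$$
The last module is free, so $H^1(Y)$ contains the torsion of the middle one. By Lemma \ref{koszul} (2), the middle module is $H^0(A(\tau^{\vee})^*)$, whose torsion is $\operatorname{Ext}^1_R(H^1(A(\tau^{\vee})),R)\cong T'$. Hence $\length T'\leq\length H^1(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
Outside $\Sigma$, the inequality follows from Proposition \ref{first}. Let $\tau_0\in\Sigma$ be as above. Base change gives
$$\dim H^0(A(\tau_0))=\operatorname{rank}H^0(A(\tau))+\dim\operatorname{Tor}_1^R\bigl(H^1(A(\tau)),\mathbb C\bigr).$$
By (\ref{betti}) and Proposition \ref{lengths}, $b_{n-1,1}(C,K_C\otimes\tau_0)$ is then the minimal number of generators of $T$. In the same way, $b_{n-1,1}(C,K_C\otimes\tau_0^{\vee})$ is the minimal number of generators of $T'$. The sum of the two is at most $\mu$, as claimed.

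Suppose now that $\gon(C)=n+2$. Let $U$ be the complement in $\Pic^0(C)$ of $C_{n-1}-C_{n-1}$, a subvariety of codimension at least three. By Proposition \ref{second}, the resolution is natural at every point of $U$ outside the closed subset
$$\Sigma':=\{\tau_0\in U:K_{n-1,1}(C,K_C\otimes\tau_0)\neq 0\}.$$
By Proposition \ref{first}, $\Sigma'$ is contained in the irreducible divisor $\Sigma\cap U$. If the two were equal, then for a general $\tau_0\in\Sigma$ both $\tau_0$ and $\tau_0^{\vee}$ would belong to $\Sigma'$. But at such a point $\delta^{-1}(\tau_0)$ is finite and $\mu=1$, which contradicts the inequality. Hence $\Sigma'$ has codimension at least two.
\end{proof}

\section{The Prym--Green Conjecture in positive characteristic}\label{sec3}

We return to a field $\kk$ of characteristic $0$ or greater than $n$, and fix $\ell\geq 2$ invertible in $\kk$. To apply Theorem \ref{main} we need one point of order $\ell$ outside the difference variety. Over $\mathbb C$ this is provided by \cite{CEFS} Corollary 0.4. The following standard degeneration works in any characteristic.

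\begin{lem}\label{torsion}
The pairs $[C,\tau]$ with $\tau\notin C_n-C_n$ form a non-empty open subset of $\cR_{2n+1,\ell}$.
\end{lem}

\begin{proof}
The subset is open because the relative symmetric product is proper. It suffices to find a point of it over some extension of $\kk$.

Choose $\ell'>1$ prime to $\ell$ and invertible in $\kk$. For $1\leq j\leq 2n+1$, take an elliptic curve $E_j$ with points $p_j,q_j$ such that $p_j-q_j$ has order $\ell'$, together with a line bundle $\tau_j\in\Pic^0(E_j)$ of order $\ell$. Form a chain by identifying $q_j$ with $p_{j+1}$, and let $\mathcal C\to\operatorname{Spec}\kk[[t]]$ be a smoothing of it. The relative Jacobian is an abelian scheme whose $\ell$-torsion is \'etale. Hence there is a line bundle $\tau$ on $\mathcal C$ which restricts to $\tau_j$ on each $E_j$ and has order $\ell$ on the generic fibre.

Suppose that $\tau\cong\OO\bigl(\sum_{i=1}^n(x_i-y_i)\bigr)$ on the geometric generic fibre. We make a finite base change and resolve the total space, which inserts rational chains at the nodes. The points $x_i,y_i$ then extend to sections through the smooth locus of the special fibre, and
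$$\tau\cong\OO_{\mathcal C}\Bigl(\sum_{i=1}^n(x_i-y_i)+\Gamma\Bigr)$$
for a divisor $\Gamma$ supported on that fibre. There are $2n$ sections and $2n+1$ elliptic components, so some $E_j$ meets none of the sections. Then $\tau_j\cong\OO_{E_j}(\Gamma)$. This is a combination of $p_j$ and $q_j$ of degree zero, that is, a multiple of $p_j-q_j$. Its order divides $\ell'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
The moduli space of curves with a symplectic level $\ell$ structure is irreducible over $\kk$, by \cite{DM} Section 5. It surjects onto $\cR_{g,\ell}$, since every point of order $\ell$ is the first vector of a symplectic basis. Hence $\cR_{g,\ell}$ is irreducible. By the Brill--Noether Theorem, which holds in every characteristic (see \cite{Os}), the curves of gonality $n+2$ form a non-empty open subset of $\cM_g$. Its inverse image in $\cR_{g,\ell}$ meets the open set of Lemma \ref{torsion}, and Theorem \ref{main} applies at every point of the intersection.
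\end{proof}

\end{document}
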